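\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\flip}{\rightsquigarrow}

\title[A local rule for the $\slinf$-crystal]{A local rule for the $\slinf$-crystal and closed formulas for supports in higher level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

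\begin{document}

\begin{abstract}
We show that the arrows of the $\slinf$-crystal of a level $\ell$ Fock space obey a local rule: each one flips a ribbon of $e+\ell$ positions in the abacus. The position of a vertex is the partition recording how periods of beads interlace with periods of spaces. We also give a closed formula for the depth in the $\sle$-crystal, answering a question of Gerber and Norton, and we express the cuspidal support of every simple module in the cyclotomic Cherednik category $\mathcal O$ through ordinary Greene invariants. As an application, the pattern avoidance criterion known in type $B$ is extended to all levels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix integers $e,\ell\geq2$ and a charge $\bs\in\Z^\ell$. The $\ell$-partitions index a basis of the level $\ell$ Fock space, and they are the vertices of two commuting crystals. One is the $\sle$-crystal of \cite{JMMO,FLOTW}. The other is the $\slinf$-crystal, which comes from a Heisenberg algebra \cite{SV,Lo,Ge1}. Each component of the latter is a copy of the Young graph, so each vertex has a \emph{position} $\theta$, which is a partition. The depths $p(\bla)$ and $q(\bla)=|\theta|$ of $\bla$ in the two crystals determine the support of the simple module $L(\bla)$ of a cyclotomic rational Cherednik algebra.

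Gerber and Norton \cite[Theorem A]{GN} described the arrows of the $\slinf$-crystal on abaci. To test an arrow $\cA\to\cA'$ by their rule, one computes the fore periods of $\cA$ and then the vessels and aft periods of $\cA'$. To find $\theta$, one counts how many times each lowering of $\theta$ can be repeated. Our main theorem replaces the first procedure by a local condition and the second by a formula.

A \emph{ribbon} is a sequence of integers $a_0\leq a_1\leq\dots\leq a_\ell=a_0+e$. It is \emph{addable} to $\cA$ if, in each row $j$, the columns $a_{j-1},\dots,a_j-1$ hold beads and the column $a_j$ holds a space. To \emph{flip} it is to exchange the contents of the columns $a_{j-1}$ and $a_j$ in each row $j$. A \emph{co-quasiperiod} is a sequence of spaces $(\gamma_1,1),\dots,(\gamma_\ell,\ell)$ with $\gamma_1\leq\dots\leq\gamma_\ell\leq\gamma_1+e$. The $m$'th \emph{coperiod} is the leftmost co-quasiperiod disjoint from the previous coperiods. Let $r_m$ be the column of its top space, and let $h_k$ be the column of the first bead of the $k$'th fore period.

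\medskip
\textbf{Theorem A.} Let $\cA$ and $\cA'$ be $\ell$-abaci.
\begin{enumerate}
\item[(a)] The $\slinf$-crystal has an arrow $\cA\to\cA'$ if and only if $\cA'$ results from flipping an addable ribbon of $\cA$.
\item[(b)] The position of $\cA$ is given by $\theta_k=\#\{m\mid r_m\leq h_k\}$.
\end{enumerate}
\medskip

This is Theorem \ref{thm:main}. Part (a) inspects only $e+\ell$ positions and does not mention periods. Part (b) applies no crystal operator.

\subsection*{Applications to supports of simple modules}
In \cite[Remark 4.4]{GN} it is asked whether $p(\bla)$ can be computed without constructing the source of the $\sle$-component of $\bla$. It can. Regard $\cA$ as a $0/1$ array, extend it to $\Z^2$ by $\cA(x+e,y+\ell)=\cA(x,y)$, and set $E_x(t)=\sum_{y\leq t}(\cA(x+1,y)-\cA(x,y))$.

\medskip
\textbf{Theorem B.} For every charged $\ell$-partition,
$$p(\bla)=\sum_{z=0}^{e-1}\ \max_T\ \sum_{(a,b)}E_{z+b-a}\bigl(T(a,b)\bigr).$$
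Here $T$ runs over the fillings of Young diagrams by integers which weakly decrease along rows and columns, and $(a,b)$ runs over the boxes of $T$.
\medskip

This is part of Theorem \ref{thm:depth}. The cuspidal support of $L(\bla)$ is labeled by the vertex $\bla^\circ$ which is connected to $\bla$ and is a source of both crystals. It can be found without either crystal. Call a set of beads a \emph{chain} if they lie in distinct columns and their rows weakly increase from left to right. Let $G_k(t)$ be the largest number of beads covered by $k$ chains lying in finitely many rows $y\leq t$, normalized as in Section \ref{sec:cusp}.

\medskip
\textbf{Theorem C.} Put $c_k(t)=G_k(t)-G_{k-1}(t)$. The beads in row $j$ of the abacus of $\bla^\circ$ occupy the columns $c_k(j-1)<x\leq c_k(j)$, for $k\geq1$.
\medskip

This is Theorem \ref{thm:cusp}. Finally, Corollary \ref{cor:avoid} extends \cite[Theorem C]{GN} from $\ell=2$ to every level.

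\medskip
\textbf{Theorem D.} We have $q(\bla)=0$ if and only if the abacus of $\bla$ avoids $\binom{e+\ell-1}{e}$ patterns, namely the flipped ribbons. The module $L(\bla)$ is finite-dimensional if and only if, in addition, $E_x(t)\leq0$ for all $x,t$.

\subsection*{Relation to earlier work}
Losev \cite{Lo} computed the $\slinf$-crystal in asymptotic chambers and transported it by wall-crossing. Gerber \cite{Ge1,Ge2} described it by shifting periods, and classified the finite-dimensional modules by means of level-rank duality \cite[Theorem 7.7]{Ge1}. The rule of \cite{GN} is the closest result to Theorem A, and the notions of quasiperiod and fore period are taken from there. We use that rule only for sources of the $\sle$-crystal, where it goes back to \cite{Ge1}. For the related tightening operators on cylindric configurations, see Tingley \cite{Ti}. The periodic array is Gerber's picture of level-rank duality \cite[Appendix]{Ge2}. What we add is the joint study of loops of beads and loops of spaces in this array.

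Theorem B is an affine analogue of Greene's theorem \cite{Gr} and of the piecewise linear formulas of \cite{BZ,BBO} in finite type. An algorithm for the source of an $\sle$-component, based on repeated Schensted insertion, is given in \cite{Ge0}. Extremal periodic paths, Greene invariants on a cylinder, and the recovery of an affine insertion from the ordinary one all occur in work on affine RSK correspondences \cite{CPY,IMS,KL}. Those papers treat affine permutations and level zero crystals, rather than Fock spaces.

\section{Abaci and the two crystals}

\subsection{Abaci}
The abacus $\cA$ of $|\bla,\bs\rangle$ has \emph{beads} at the positions $(\lambda^j_k+s_j-k+1,\,j)$, for $k\geq1$ and $1\leq j\leq\ell$. The other positions are \emph{spaces}. The first coordinate is the column, and the second is the row, counted upwards. Moving a bead from $(x+1,j)$ to $(x,j)$ removes a box of content $x$ from $\lambda^j$.

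We write $\cA(x,y)=1$ for a bead and $\cA(x,y)=0$ for a space, and extend $\cA$ to $\Z^2$ by
$$\cA(x+e,y+\ell)=\cA(x,y).$$
Changes to $\cA$ are always made periodically. There is a constant $C$ such that $(x,y)$ is a bead if $\ell x-ey<-C$ and a space if $\ell x-ey>C$. We call the first region the \emph{sea}. The array $\cA^*(x,y)=1-\cA(y,x)$ is again an abacus, with the roles of $e$ and $\ell$ exchanged. The word ``dually'' refers to this symmetry.

A \emph{quasiperiod} is a sequence of beads $(\beta,j_1),(\beta-1,j_2),\dots,(\beta-e+1,j_e)$ with $\ell\geq j_1\geq\dots\geq j_e\geq1$. Quasiperiods are ordered lexicographically by $(\beta,-j_1,\dots,-j_e)$. The $k$'th \emph{fore period} is the largest quasiperiod disjoint from the previous fore periods \cite[Definition 3.5]{GN}.

\subsection{The $\sle$-crystal}\label{sec:sle}
List the addable ($+$) and removable ($-$) boxes of residue $i$ by increasing content, and those of equal content by decreasing component. Cancel factors $-+$ recursively. Then $\te_i$ removes the box of the leftmost remaining $-$, and $\tf_i$ adds the box of the rightmost remaining $+$ \cite{JMMO,FLOTW}.

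In the periodic array, this word is read from top to bottom in the columns $x,x+1$, for any $x\equiv i \bmod e$. Put
$$E_x(t)=\sum_{y\leq t}\bigl(\cA(x+1,y)-\cA(x,y)\bigr),\qquad E_x(-\infty)=0.$$
A sign $-$ survives exactly when $E_x$ reaches a new strict maximum in its row. So the rule reads as follows.
\begin{itemize}
\item[(S)] We have $\te_i\cA\neq0$ if and only if $\max E_x>0$ for $x\equiv i$. In that case $\te_i$ moves the bead $(x+1,y_x)$ to $(x,y_x)$ for every $x\equiv i$, where $y_x$ is the smallest maximizer of $E_x$.
\end{itemize}
Thus $\cA$ is an \emph{$\sle$-source} if and only if all $E_x(t)\leq0$. Equivalently, for every $k$, the row of the $k$'th lowest bead of column $x$ weakly increases with $x$. These are the totally periodic abaci of \cite{JL}.

\subsection{The $\slinf$-crystal}
We use three known facts. See \cite[Section 5.1]{Lo} for the first two, and \cite[Theorem 3.14 and Corollary 3.20]{GN} for the third.
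\begin{itemize}
\item[(H1)] The position map $\theta$ identifies each component with the Young graph, and each arrow adds $e$ boxes to $\bla$. We write $\Upsilon_k^+$ (resp.\ $\Upsilon_k^-$) for the operator which adds (resp.\ removes) a box in row $k$ of $\theta$. It gives $0$ if the result is not a partition.
\item[(H2)] Arrows preserve the depth in the $\sle$-crystal. If $\te_i\cA\neq0$, then $\theta(\te_i\cA)=\theta(\cA)$ and $\Upsilon_k^+\te_i\cA=\te_i\Upsilon_k^+\cA$.
\item[(H3)] If $\cA$ is an $\sle$-source and $\Upsilon_k^+\cA\neq0$, then $\Upsilon_k^+$ shifts the $k$'th fore period one step to the right.
\end{itemize}

\section{Supports in the cyclotomic category $\mathcal O$}\label{sec:rca}

Let $c$ be the parameter attached to $(e,\bs)$ in \cite[Section 2.3]{GN}. As there, we consider only these integral parameters; the reduction to them is discussed in \cite[Section 2.5]{GN}. The simple objects $L(\bla)$ of category $\mathcal O$ for $H_c(G(\ell,1,n))$ are labeled by the $\ell$-partitions of $n$.

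Let $p=p(\bla)$ and $q=q(\bla)$ be the depths of $\bla$ in the $\sle$- and $\slinf$-crystals. By \cite{Sh,SV,Lo}, the support of $L(\bla)$ is the union of the conjugates of the fixed space of $G(\ell,1,n-p-eq)\times S_e^{\times q}$. In particular, $L(\bla)$ is finite-dimensional if and only if $p=q=0$.

Let $\overline{\bla}$ be the source of the $\sle$-component of $\bla$, and let $\bla^\circ$ be the source of the $\slinf$-component of $\overline{\bla}$. The cuspidal support of $L(\bla)$ is the module $L(\bla^\circ)\boxtimes L(\mathrm{Triv})^{\boxtimes q}$ for this parabolic subgroup \cite[Section 2.10]{GN}. The rest of the paper is combinatorial.

\section{The ribbon rule and the position in the $\slinf$-crystal}

\subsection{Bead loops and space loops}

\begin{definition}
A \emph{bead loop} is a weakly increasing map $P:\Z\to\Z$ with $P(x+e)=P(x)+\ell$ such that every $(x,P(x))$ is a bead. A \emph{space loop} is a weakly increasing map $R:\Z\to\Z$ with $R(y+\ell)=R(y)+e$ such that every $(R(y),y)$ is a space.
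\end{definition}

We identify a loop with its set of positions. Loops of the same kind are compared pointwise, and $<$ means strict inequality everywhere. Duality exchanges the two kinds. Restriction to the rows $1,\dots,\ell$ identifies bead loops with quasiperiods, and space loops with co-quasiperiods. The first bead of the quasiperiod of $P$ lies in column $h(P)=\max\{x\mid P(x)\leq\ell\}$.

Bead loops are closed under pointwise minimum and maximum. They are bounded below, and the sea contains arbitrarily high ones. So there is a least bead loop $P_1$, and for $k>1$ a least bead loop $P_k>P_{k-1}$. Dually we obtain space loops $R_1<R_2<\cdots$.

By induction, a bead loop disjoint from $P_1,\dots,P_{k-1}$ is $\geq P_k$. A lower loop has a larger quasiperiod, so $P_k$ is the $k$'th fore period. In the same way $R_m$ is the $m$'th coperiod. Thus $h_k=h(P_k)$ and $r_m=R_m(\ell)$. In an $\sle$-source, $P_k$ consists of the $k$'th lowest beads of the columns.

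\begin{lemma}\label{lem:cross}
For a bead loop $P$ and a space loop $R$, exactly one of the following holds.
\begin{enumerate}
\item $P(R(y))<y$ and $R(P(x))<x$ for all $x,y$. We then write $R\prec P$.
\item $P(R(y))>y$ and $R(P(x))>x$ for all $x,y$. We then write $P\prec R$.
\end{enumerate}
Moreover, $R\prec P$ if and only if $R(\ell)\leq h(P)$.
\end{lemma}

\begin{proof}
No position is both a bead and a space, so $P(R(y))\neq y$ for all $y$. If $P(R(y))<y$, then $P(R(y-1))\leq y-1$, and hence $P(R(y-1))<y-1$. By periodicity, $P(R(y))-y$ has constant sign. If the sign is negative, then $R(P(x))\geq x$ would give $P(R(P(x)))\geq P(x)$, which is impossible. The positive case is symmetric. For the last claim take $y=\ell$.
\end{proof}

We read $\prec$ as ``lies to the left of''. Duality reverses it. The lemma has three immediate consequences.
\begin{itemize}
\item[(N1)] Two loops of the same kind which meet lie on the same side of every loop of the other kind.
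\item[(N2)] If $R\prec P$, $R'\leq R$ and $P'\leq P$, then $R'\prec P'$.
\item[(N3)] If $P'\prec R\prec P$, then $P<P'$. If $R\prec P\prec R'$, then $R<R'$.
\end{itemize}
Since $h_k\to-\infty$ and $r_m\to\infty$, it follows from (N2) that
$$\Theta(\cA)=\{(k,m)\mid R_m\prec P_k\}=\{(k,m)\mid r_m\leq h_k\}$$
is a finite Young diagram. Our aim is to show that $\Theta=\theta$.

\subsection{Ribbons}
Given a ribbon $(a_0,\dots,a_\ell)$, define $R$ by $R(j)=a_j$ and $R(y+\ell)=R(y)+e$. Define $P$ by
\begin{equation}\label{eq:PR}
P(x)\leq y\iff x<R(y).
\end{equation}
Each of $P$ and $R$ determines the other, and the relation is self-dual. We identify the ribbon with the set
$$\{(x,y)\mid R(y-1)\leq x\leq R(y)\}=\{(x,y)\mid P(x-1)\leq y\leq P(x)\}.$$
Put $P^+(x)=P(x-1)$ and $R^+(y)=R(y-1)$. The ribbon is the disjoint union of $P$ and $R$, and also of $P^+$ and $R^+$.

The ribbon is addable exactly when $P$ is a bead loop and $R$ is a space loop. Then $P\prec R$. We call it \emph{removable} when $P^+$ is a bead loop and $R^+$ is a space loop. Then $R^+\prec P^+$. A flip, written $\cA\flip\cA'$, turns an addable ribbon into a removable one. In other words, it shifts $P$ one step to the right. In each column of the ribbon, the only bead is at the top before the flip and at the bottom after it.

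\begin{lemma}\label{lem:addable}
The addable ribbons of $\cA$ are exactly the pairs $(P_k,R_m)$ for which $(k,m)$ is an addable box of $\Theta(\cA)$.
\end{lemma}

\begin{proof}
Let $(P,R)$ be addable, and let $k$ be minimal with $P_k\prec R$. If $k>1$, then $P\prec R\prec P_{k-1}$, so $P>P_{k-1}$ by (N3). Hence $P\geq P_k$. On the other hand $R(P_k(x))>x$, which means $P(x)\leq P_k(x)$ by \eqref{eq:PR}. So $P=P_k$. Dually $R=R_m$, where $m$ is minimal with $P\prec R_m$. The minimality of $k$ and $m$ says that $(k,m)$ is an addable box.

Conversely, let $(k,m)$ be an addable box, and consider the ribbon with $P=P_k$. Suppose it contains a bead $(x,y)$ with $P(x-1)\leq y<P(x)$. Lowering $P(x)$ to $y$, periodically, gives a bead loop $Q\leq P_k$ with $Q\neq P_k$. Since $e\geq2$, the loop $Q$ meets $P_k$, so $Q\prec R_m$ by (N1). If $k>1$, then $R_m\prec P_{k-1}$, and so $Q>P_{k-1}$. This contradicts the definition of $P_k$. Hence the ribbon is addable, and it equals $(P_k,R_m)$ by the first paragraph.
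\end{proof}

\begin{lemma}\label{lem:flip}
Let $\cA'$ result from flipping the addable ribbon $(P,R)=(P_k,R_m)$ of $\cA$. Then $\Theta(\cA')=\Theta(\cA)\cup\{(k,m)\}$, and $P^+$ meets the $k$'th fore period of $\cA'$.
\end{lemma}

\begin{proof}
Write $P'_i$ and $R'_n$ for the loops of $\cA'$. Call a bead loop $Q$ \emph{low} if $Q<P^+$, and \emph{high} if $Q>P$. Such loops avoid the ribbon, so $\cA$ and $\cA'$ have the same low loops and the same high loops. The ribbon has one bead in each column. Hence every bead loop $Q<P$ of $\cA$ is low, and every bead loop $Q>P^+$ of $\cA'$ is high.

For $i<k$ the loop $P_i$ is low. Inductively $P_i'\leq P_i$, so $P'_i$ is low as well, and $P'_i=P_i$. It follows that $P_k'\leq P^+$. If $P_k'$ did not meet $P^+$, it would be low, and this would contradict the minimality of $P_k$ in $\cA$. So they meet, say in column $x$.

Let $Q>P_k'$ be a bead loop of $\cA'$. Then $Q(x)>P^+(x)$, and therefore $Q(x)>P(x)$. By \eqref{eq:PR} this says $R^+(Q(x))>x$. So $Q\prec R^+\prec P^+$, and $Q$ is high by (N3). Conversely, every high loop exceeds $P'_k$. Thus the bead loops of $\cA'$ exceeding $P_k'$ are the bead loops of $\cA$ exceeding $P_k$. We conclude that $P_i'=P_i$ for all $i\neq k$, and that $P'_{k+1}\prec R^+$.

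Dually, $R_n'=R_n$ for $n\neq m$, the loop $R_m'$ meets $R^+$, and $P^+\prec R'_{m+1}$. So $\Theta(\cA')$ agrees with $\Theta(\cA)$ outside row $k$ and column $m$. By (N1), it contains $(k,m)$ but neither $(k+1,m)$ nor $(k,m+1)$. As it is a Young diagram, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:removable}
Let $(k,m)$ be a removable box of $\Theta(\cA)$. There is a greatest bead loop $Q$ with $R_m\prec Q$. The ribbon with $P^+=Q$ is removable, and undoing its flip removes $(k,m)$ from $\Theta(\cA)$.
\end{lemma}

\begin{proof}
The bead loops to the right of $R_m$ include $P_k$ and are bounded above. By (N1) they are closed under maximum, so $Q$ exists. Suppose $(x,y)$ is a bead with $Q(x)<y\leq Q(x+1)$. Raising $Q(x)$ to $y$ gives a greater bead loop which meets $Q$, contradicting (N1). So the ribbon is removable.

By Lemmas \ref{lem:addable} and \ref{lem:flip}, undoing the flip removes a box from some row $k'$, and $Q$ meets $P_{k'}$. Since $P_{k+1}\prec R_m\prec Q$, we have $P_k\leq Q<P_{k+1}$. Hence $k'=k$.
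\end{proof}

\subsection{Flips commute with the $\sle$-crystal}

\begin{lemma}\label{lem:commute}
Let $\cA\flip\cA'$ be the flip of $(P,R)$. Then $\te_i\cA=0$ if and only if $\te_i\cA'=0$. If they are nonzero, then $\te_i\cA\flip\te_i\cA'$. The same holds for $\tf_i$. In the case of $\te_i$, the bead loop of the new ribbon agrees with $P$ in all columns $x\not\equiv i$.
\end{lemma}

\begin{proof}
Fix $x\equiv i$ and put $u=P(x-1)$, $v=P(x)$, $w=P(x+1)$. Write $E$ and $E'$ for the function $E_x$ of $\cA$ and of $\cA'$. In these two columns, the flip replaces the beads $(x,v)$ and $(x+1,w)$ by $(x,u)$ and $(x+1,v)$. Hence $E'=E-1$ on $[u,v-1]$, $E'=E+1$ on $[v,w-1]$, and $E'=E$ elsewhere.

Put $c=E(v-1)$. In $\cA$, column $x$ has no bead in the rows $u,\dots,v-1$, so $E$ weakly increases on $[u-1,v-1]$. Column $x$ has a bead in row $v$, and the first bead of column $x+1$ from row $v$ upwards is in row $w$. This gives
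$$E\leq c-1\text{ on }[v,w-1],\qquad E(w)\leq c,\qquad E'(v)=c.$$
So $E$ and $E'$ both have maximum $c$ on $[u-1,w]$. Therefore $\max E=\max E'$, which proves the first claim.

Assume this maximum is positive, and let $y$ and $y'$ be the smallest maximizers of $E$ and $E'$. We have $y\notin[v,w]$. If $y<u$ or $y>w$, then $y'=y$. In this case $\te_i$ does not touch the ribbon, and it commutes with the flip.

Otherwise $u\leq y<v$. Then $c=\max E$, and $E'<c$ below row $v$, so $y'=v$. Also $E$ is constant on $[y,v-1]$, so column $x+1$ has no bead in the rows $y+1,\dots,v-1$. Hence in $\te_i\cA$ the only bead of column $x$ in rows $[u,y]$ is $(x,y)$, and the only bead of column $x+1$ in rows $[y,w]$ is $(x+1,w)$. Replacing $P(x)$ by $y$, periodically, therefore gives an addable ribbon of $\te_i\cA$. Flipping it produces, in the columns $x$ and $x+1$, the array $\cA$ with $(x+1,w)$ removed and $(x,u)$ added. The array $\te_i\cA'$ has the same description. The pairs of columns $\{x,x+1\}$ with $x\equiv i$ are disjoint, and in all other columns both arrays agree with $\cA'$. This proves the claims for $\te_i$.

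The argument applies to any periodic array in which adjacent columns differ in finitely many rows. Rotating such an array by a half turn reverses flips and exchanges $\tf_i$ with $\te_{-i-1}$. This gives the claims for $\tf_i$.
\end{proof}

Let $\Phi_k\cA$ be the flip of $(P_k,R_m)$ if $\Theta(\cA)$ has an addable box $(k,m)$ in row $k$, and let $\Phi_k\cA=0$ otherwise.

\begin{lemma}\label{lem:invariant}
If $\te_i\cA\neq0$, then $\Theta(\te_i\cA)=\Theta(\cA)$ and $\Phi_k\te_i\cA=\te_i\Phi_k\cA$ for all $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:commute}, $\te_i$ maps the flips out of $\cA$ bijectively to the flips out of $\te_i\cA$, with inverse $\tf_i$. The same is true of incoming flips. By Lemma \ref{lem:addable}, the flips out of an abacus correspond to the addable boxes of $\Theta$. Their order by rows is the order of their bead loops in column $i+1$, which $\te_i$ preserves. So $\te_i$ sends the flip at the $r$'th addable box to the flip at the $r$'th addable box.

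It remains to prove $\Theta(\te_i\cA)=\Theta(\cA)$, which we do by induction on $|\Theta(\cA)|$. By Lemmas \ref{lem:flip} and \ref{lem:removable}, $\Theta$ is empty exactly when there is no incoming flip. This settles the case $\Theta(\cA)=\emptyset$. Otherwise choose a flip $\cB\flip\cA$. Then $\Theta(\te_i\cB)=\Theta(\cB)$ by induction, and the flips $\cB\flip\cA$ and $\te_i\cB\flip\te_i\cA$ add the same box.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every abacus $\cA$ we have $\theta(\cA)=\Theta(\cA)$ and $\Upsilon_k^+\cA=\Phi_k\cA$. So the arrows of the $\slinf$-crystal are exactly the flips. If $(k,m)$ is a removable box of $\theta(\cA)$, then $\Upsilon_k^-$ shifts the greatest bead loop to the right of $R_m$ one step to the left.
\end{theorem}

\begin{proof}
Suppose $\cB$ is an $\sle$-source with $\theta(\cB)=\Theta(\cB)$. Then $\Upsilon_k^+\cB$ and $\Phi_k\cB$ vanish for the same $k$. By (H3) they agree when they are nonzero.

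We now prove $\theta(\cA)=\Theta(\cA)$ for $\sle$-sources, by induction on the number of boxes. Suppose one of the two partitions is nonempty. Then $\cA=\Upsilon_k^+\cB$ or $\cA=\Phi_k\cB$ for some $k$ and some smaller $\cB$, by (H1) or Lemma \ref{lem:removable}. This $\cB$ is an $\sle$-source, by (H2) or Lemma \ref{lem:commute}. By induction and the first paragraph, $\cA=\Upsilon_k^+\cB=\Phi_k\cB$. Hence $\theta(\cA)$ and $\Theta(\cA)$ both arise from $\theta(\cB)=\Theta(\cB)$ by adding a box in row $k$.

The equalities $\theta=\Theta$ and $\Upsilon_k^+=\Phi_k$ pass from $\sle$-sources to all abaci by (H2) and Lemma \ref{lem:invariant}. The remaining statements are Lemmas \ref{lem:addable} and \ref{lem:removable}.
\end{proof}

The position can also be described without any greedy choice.

\begin{corollary}\label{cor:rectangle}
We have $\theta_k\geq m$ if and only if $\cA$ has $k$ disjoint bead loops and $m$ disjoint space loops such that each of the space loops lies to the left of each of the bead loops.
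\end{corollary}

\begin{proof}
If $\theta_k\geq m$, take $P_1,\dots,P_k$ and $R_1,\dots,R_m$. Conversely, sort the values of the given bead loops in each column. This produces bead loops $Q_1<\dots<Q_k$, so $P_k\leq Q_k$, and $Q_k$ meets one of the given loops. Dually, $R_m\leq S$ for a space loop $S$ which meets one of the given space loops. Now $S\prec Q_k$ by (N1), and $R_m\prec P_k$ by (N2).
\end{proof}

\begin{example}\label{ex:running}
Let $e=\ell=3$, $\bs=(4,4,4)$ and $\bla=((2^2,1^2),(3,1^2),(4,2^2))$. The abacus is
$$\begin{array}{c|cccccccccc}
3&\bullet&\bullet&\cdot&\cdot&\bullet&\bullet&\cdot&\cdot&\bullet&\cdot\\
2&\bullet&\bullet&\cdot&\bullet&\bullet&\cdot&\cdot&\bullet&\cdot&\cdot\\
1&\bullet&\cdot&\bullet&\bullet&\cdot&\bullet&\bullet&\cdot&\cdot&\cdot\\ \hline
&0&1&2&3&4&5&6&7&8&9
\end{array}$$
The fore periods start in the columns $8,5,4,1,\dots$. The coperiods occupy the columns $(1,2,2)$, $(4,5,6)$, $(7,8,9),\dots$. Hence $\theta=(2,1,1)$. The three outgoing arrows flip the ribbons $(6,7,8,9)$, $(3,4,5,6)$ and $(-1,1,2,2)$. The two incoming arrows come from the removable ribbons $(4,6,7,7)$ and $(1,2,3,4)$.
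\end{example}

\section{Depth of an abacus in the $\sle$-crystal}

By a \emph{plane partition} we mean a map $T:\Z_{>0}^2\to\Z\cup\{-\infty\}$ which weakly decreases in each variable and equals $-\infty$ on all but finitely many boxes. For $z\in\Z$ and $t\in\Z\cup\{\infty\}$, put
$$D_z(t)=\sup_{T(1,1)\leq t}\ \sum_{(a,b)}E_{z+b-a}\bigl(T(a,b)\bigr).$$

\begin{theorem}\label{thm:depth}
The number of boxes of residue $z$ in $\bla/\overline{\bla}$ is $D_z(\infty)$, so that
$$p(\bla)=D_0(\infty)+\dots+D_{e-1}(\infty).$$
For $1\leq j\leq\ell$, the number of boxes of content $z$ in $\lambda^j/\overline{\lambda}{}^j$ is $D_z(j)-D_z(j-1)$. Each supremum is attained by a $T$ whose finite entries satisfy $a+b\leq|\bla|+1$.
\end{theorem}

\begin{proof}
For an $\sle$-source all $E_x\leq0$, so $D_z(t)=0$, attained by $T=-\infty$. Now let $\cA'=\te_i\cA\neq0$, and use primes for the data of $\cA'$. For $x\equiv i$, let $\chi_x(\tau)$ be $1$ if $\tau\geq y_x$ and $0$ otherwise, with $y_x$ as in (S). For $x\not\equiv i$ let $\chi_x=0$. We claim that
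\begin{equation}\label{eq:step}
D'_z(t)=D_z(t)-\chi_z(t).
\end{equation}

By (S) we have $E'_x=E_x-2\chi_x+\chi_{x-1}+\chi_{x+1}$ for all $x$. For $x\equiv i$ and $l\leq u$ it follows that
\begin{equation}\label{eq:interval}
\max_{[l,u]}E'_x=\max_{[l,u]}E_x-\chi_x(l)-\chi_x(u).
\end{equation}
This is clear if $u<y_x$ or $l\geq y_x$. If $l<y_x\leq u$, the old maximum is $\varepsilon=E_x(y_x)$. The new function is at most $\varepsilon-1$, and it takes this value at $y_x-1$.

Say that the box $(a,b)$ lies on the diagonal $z+b-a$, and call it \emph{active} if $z+b-a\equiv i$. Since $e\geq2$, no two active boxes are adjacent. Fix the inactive entries of a plane partition with $T(1,1)\leq t$. The active entries then vary independently, each in an interval $[l,u]$, where
$$l(a,b)=\max\{T(a+1,b),T(a,b+1)\},\qquad u(a,b)=\min\{T(a-1,b),T(a,b-1)\}.$$
Here entries with an index $0$ are omitted, and $u(1,1)=t$. As multisets,
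$$\{l(a,b),\,u(a+1,b+1)\}=\{T(a+1,b),\,T(a,b+1)\}.$$
So the endpoints $l,u$ along an active diagonal $x$ are exactly the entries of the diagonals $x-1$ and $x+1$, together with one extra value $t$ if $x=z$.

Maximize over the active entries, once for $\cA$ and once for $\cA'$. By \eqref{eq:interval}, in passing from $\cA$ to $\cA'$ the diagonal $x$ loses the sum of $\chi_x$ over these endpoints. The inactive boxes gain $\chi_x$ of each entry on the diagonals $x\pm1$. These changes cancel, except for $-\chi_z(t)$. Taking the supremum over the inactive entries proves \eqref{eq:step}.

Apply \eqref{eq:step} along a path from $\bla$ to $\overline{\bla}$. It shows that $D_z(t)$ counts the steps at which a bead moves from $(z+1,y)$ to $(z,y)$ with $y\leq t$. This gives the formulas.

Finally, an optimal $T$ for $\cA$ arises from one for $\cA'$ by changing active entries only. This raises the largest value of $a+b$ on the finite entries by at most one. The path has at most $|\bla|$ steps, so the last claim follows.
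\end{proof}

Each $E_x$ is constant for $t\ll0$ and for $t\gg0$, so the suprema are in effect maxima over finite sets.

\begin{example}
In Example \ref{ex:running} we have $E_4(1)=E_1(1)=1$, $E_3(3)=0$ and $E_2(3)=-1$. For $z=4,3,2$ respectively, the plane partitions
$$\begin{matrix}1\end{matrix}\ ,\qquad\qquad \begin{matrix}3&1\end{matrix}\ ,\qquad\qquad \begin{matrix}3&3&1\\1&&\end{matrix}$$
have weight $1$. They are optimal: $p(\bla)=3$, and $\te_2\te_0\te_1\bla=((2,1^3),(3,1^2),(4,2))$ is a source.
\end{example}

\section{A closed formula for the cuspidal support}\label{sec:cusp}

Consider a finite $0/1$ matrix with rows $t_0<y\leq t$. For adjacent columns $x,x+1$, define an operator $\epsilon_x$ as in (S). It moves one bead from column $x+1$ to column $x$, in the row of the smallest maximizer of $E_x$ on $[t_0,t]$, provided that this maximizer exceeds $t_0$. (Here $E_x$ matters only up to an additive constant.) We use Greene's theorem in the following form \cite{Gr}, \cite[Section 5]{vL}.
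\begin{itemize}
\item[(G)] The largest number of beads covered by $k$ chains is unchanged by the operators $\epsilon_x$.
\end{itemize}
Indeed, list the rows of the beads column by column, from left to right and from top to bottom. Chains are the weakly increasing subsequences of this word, and $\epsilon_x$ is a jeu de taquin slide, which preserves its Knuth class; see also \cite[Section 2]{GL}. If no $\epsilon_x$ applies, the number in (G) is $\sum_x\min(k,n_x)$, where $n_x$ counts the beads of column $x$.

Now let $\cA$ be an abacus and $t_0\leq t-k$. The \emph{window} $(t_0,t]$ is the part of $\cA$ in the rows $t_0<y\leq t$. Choose $L$ such that the window is full in all columns $x\leq L$, and put
$$G_k(t_0,t)=kL+\bigl(\text{largest number of beads of the window with $x>L$ covered by $k$ chains}\bigr).$$
This does not depend on $L$. Indeed, a full column on the left is not affected by the $\epsilon_x$, and it adds $k$ to $\sum_x\min(k,n_x)$. Set $G_k(t)=\sup_{t_0}G_k(t_0,t)$ and $G_0(t)=0$.

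\begin{theorem}\label{thm:cusp}
The numbers $G_k(t_0,t)$ are constant along the arrows of both crystals. Let $P^\circ_k$ be the $k$'th fore period of the abacus $\cA^\circ$ of $\bla^\circ$, and let $c_k(t)=\max\{x\mid P_k^\circ(x)\leq t\}$. Then
$$G_k(t)=c_1(t)+\dots+c_k(t),$$
and $G_k(t)=G_k(t_0,t)$ for all $t_0\ll0$. The beads in row $j$ of $\cA^\circ$ occupy the columns $c_k(j-1)<x\leq c_k(j)$, for $k\geq1$.
\end{theorem}

\begin{proof}
\emph{Step 1: arrows of the $\sle$-crystal.} By (S), the operator $\te_i$ acts on a window as the product of the $\epsilon_x$ over those $x\equiv i$ with $t_0<y_x\leq t$. So it preserves $G_k(t_0,t)$ by (G).

\emph{Step 2: flips.} By Step 1 and Lemma \ref{lem:commute}, it suffices to treat a flip $\cA\flip\cA'$ between $\sle$-sources. Let $P=P_m$ be its bead loop. The window of $\cA$ arises from that of $\cA'$ by moving the bead $(x+1,P(x))$ to $(x,P(x))$, for the $x$ with $t_0<P(x)\leq t$ in increasing order. We check that the move at $x$ is $\epsilon_x$.

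Just before this move, the relevant function on $[t_0,t]$ is, up to a constant,
$$F(\tau)=E'_x(\tau)+\begin{cases}1&\text{if }\tau\geq P(x-1),\\0&\text{otherwise,}\end{cases}$$
where $E'_x$ belongs to $\cA'$. We have $E'_x\leq0$. In $\cA'$, the $m$'th lowest beads of the columns $x$ and $x+1$ lie in the rows $P(x-1)$ and $P(x)$. Column $x$ has no further bead up to row $P(x)$. Hence $E'_x(\tau)\leq-1$ for $P(x-1)\leq\tau<P(x)$, and $E_x'(P(x))=0$. So $F\leq1$ everywhere, $F\leq0$ below $P(x)$, and $F(P(x))=1$. The smallest maximizer is $P(x)$, as required.

\emph{Step 3: the case $\cA=\cA^\circ$.} Every bead now lies on some $P_i$, which gives the last statement of the theorem. In column $x$, at most $\min(k,\#\{i\mid c_i(t)\geq x\})$ beads of the window are covered by $k$ chains. Summing over $x>L$, for $L$ small, gives $G_k(t_0,t)\leq c_1(t)+\dots+c_k(t)$.

For the reverse inequality, we construct $k$ disjoint chains lying in finitely many rows $y\leq t$, the $i$'th of which has a bead in every column $x\leq c_i(t)$. For each $m$ there is a residue class of columns $x$ with
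\begin{equation}\label{eq:climb}
P_{m+1}(x)\leq P_m(x+1).
\end{equation}
Otherwise all positions $(x,y)$ with $P_m(x)<y\leq P_m(x+1)$ would be spaces. Then $\cA$ would have a removable ribbon, contrary to Theorem \ref{thm:main}.

Let the $i$'th chain follow $P_i$ in the columns $c_k(t)\leq x\leq c_i(t)$, and extend the chains leftwards one column at a time. A chain on $P_m$ may always stay on $P_m$. By \eqref{eq:climb}, at least once in every $e$ columns it may instead pass to $P_{m+1}$. Choose $K$ such that $P_K$ lies in the sea. Let the $k$'th chain climb to $P_{K+k}$, then let the $(k-1)$'st climb to $P_{K+k-1}$, and so on. In each column the chains lie on different loops, so they remain disjoint. After finitely many columns they are all in the sea, in distinct rows, and we continue them horizontally. Once $t_0$ is below all these rows, the chains give $G_k(t_0,t)\geq c_1(t)+\dots+c_k(t)$.
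\end{proof}

Consequently, two $\ell$-partitions with the same charge have the same cuspidal label $\bla^\circ$ if and only if their windows have the same Greene invariants. In Example \ref{ex:running} one finds $\bla^\circ=(\emptyset,(1),(2,1))$, in agreement with $|\bla|-p-eq=19-3-12=4$.

\section{Applications}

\subsection{Pattern avoidance in every level}

\begin{corollary}\label{cor:avoid}
The following are equivalent.
\begin{enumerate}
\item $\cA$ is a source of the $\slinf$-crystal.
\item There are no integers $a_0\leq\dots\leq a_\ell=a_0+e$ such that each row $j$ has a space in column $a_{j-1}$ and beads in the columns $a_{j-1}+1,\dots,a_j$.
\item There are no spaces $(\gamma_1,1),\dots,(\gamma_\ell,\ell)$ with $\gamma_1\leq\dots\leq\gamma_\ell\leq\min(\gamma_1+e,\,h_1)$.
\end{enumerate}
The module $L(\bla)$ is finite-dimensional if and only if these conditions hold and $E_x(t)\leq0$ for all $x,t$.
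\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, (2) says that there is no incoming arrow, and (3) says that $r_1>h_1$, that is, $\theta=\emptyset$. The last claim follows from Sections \ref{sec:sle} and \ref{sec:rca}.
\end{proof}

Up to translation, the patterns in (2) are indexed by the $\binom{e+\ell-1}{e}$ ways to write $e$ as an ordered sum of $\ell$ nonnegative integers. For $\ell=2$, choosing the two spaces in (3) as close as possible recovers \cite[Theorem 6.13]{GN}.

\subsection{Multipartitions with one nonempty component}
The next formula covers the depths $q$ computed in \cite[Theorems 6.3, 6.7 and 6.11]{GN}, and allows any partition in any component.

\begin{corollary}
Suppose $\lambda^j=\emptyset$ for $j\neq a$. Let $\lambda^a$ have distinct parts $\mu_i$ with multiplicities $n_i$. Put
$$\sigma=\max\bigl(\{s_j\mid j<a\}\cup\{s_j-e\mid j>a\}\bigr),$$
and let $d$ be the number of spaces of row $a$ in the columns $x\leq\sigma$. Then $\theta$ has the parts $\mu_i-d$ with multiplicities $\lfloor n_i/e\rfloor$, for those $i$ with $\mu_i>d$.
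\end{corollary}

\begin{proof}
A space loop $R$ has $R(j)>s_j$ for $j\neq a$, and this forces $R(a)>\sigma$. Conversely, a space $(\gamma,a)$ with $\gamma>\sigma$ lies on the space loop with $R(j)=\gamma$ for $1\leq j\leq a$ and $R(j)=\gamma+e$ for $a<j\leq\ell$. These loops are pairwise disjoint. So $R_m(a)$ is the column of the $(d+m)$'th space of row $a$.

A row $j\neq a$ has no bead to the right of $R_m$. The quasiperiods to the right of $R_m$ are therefore the runs of $e$ consecutive beads in row $a$ beyond $R_m(a)$. The greedy choice finds $\sum_{\mu_i\geq d+m}\lfloor n_i/e\rfloor$ disjoint ones. By Theorem \ref{thm:main}, this is the length of the $m$'th column of $\theta$.
\end{proof}

\subsection{Uglov multipartitions for an arbitrary charge}
The vertices in the $\sle$-component of the empty $\ell$-partition are called Uglov multipartitions. Non-recursive descriptions are known when $s_1\leq\dots\leq s_\ell<s_1+e$ \cite{FLOTW}, in level two \cite{Ja1}, and in the asymptotic case of Kleshchev multipartitions \cite{AKT,Ja2}. Theorem \ref{thm:depth} gives one for every level and every charge.

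\begin{corollary}
An $\ell$-partition $\bla$ is an Uglov multipartition if and only if, for each $0\leq z<e$, there is a plane partition $T$ such that $\sum_{(a,b)}E_{z+b-a}(T(a,b))$ is the number of boxes of residue $z$ in $\bla$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:depth}, $D_z(\infty)$ is at most the number of these boxes. Equality holds for all $z$ exactly when $\overline{\bla}$ is empty.
\end{proof}

\end{document}
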